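\documentclass[preprint]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\pf}{\noindent\textit{Proof.} }
\newcommand{\epf}{\hfill$\square$\medskip}

\begin{document}

\title{Optimal self-synchronizing secure communication under strong channel noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A self-synchronizing stream cipher can be freed from bit error avalanche by
adding a few bits to each frame. We determine how much security these bits can
buy. We construct a cryptosystem whose keystream is driven by a vector
quantization of the ciphertext. It is provably secure against chosen-plaintext
attack, and its output error rate tends to the channel error rate $p$, for every
$p<1/2$ and arbitrarily small overhead. We compute the exponential rate at which
its key lifetime grows with the synchronization length, as a function of noise,
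overhead and transmitter memory. A matching attack shows that this exponent is
optimal among all stream ciphers that synchronize in one frame. For any number
of frames it is optimal up to a factor that tends to one at small overhead. The
exponent exceeds those of protected ciphertext feedback and of a protected
counter by a factor that can be arbitrarily large. With polynomial memory and
small overhead, the counter is optimal precisely when $p\geq(2-\sqrt2)/4$.
\end{abstract}

\maketitle

\section{Introduction}

Self-synchronization is the most useful feature shared by chaos communication
\cite{PC} and conventional cipher feedback \cite{Maurer}. The receiver is driven
by the transmitted signal, so it can join a communication at any time and can
recover after any interruption. The drawback is error avalanche: one wrong
driving bit spoils a long stretch of keystream. Ye \textit{et al.} \cite{Ye}
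treated this problem with a spatiotemporally chaotic cryptosystem (STCC). It
feeds back only 8 of every 512 ciphertext bits and protects them with 20
additional bits. In their experiment the plaintext error rate stayed close to
the channel error rate $p$ up to $p\approx1/30$. Security was assessed by trying
particular attacks, and a related lattice cipher was later attacked with chosen
ciphertexts \cite{Zhou}.

Security can be proved if the keystream generator is a pseudorandom function.
This has been done for cipher feedback \cite{FMP} and for counter mode
\cite{BDJR}. A key may then be used until an input of the generator, called a
\emph{nonce}, repeats. The problem that remains is to supply fresh nonces to a
receiver through strong noise. Statistical cipher feedback \cite{Heys} adds no
bits, but it still propagates errors. We know of two kinds of design that remove
the avalanche. The first feeds back selected ciphertext bits and corrects them,
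as STCC does. The second sends a protected signal that does not depend on the
ciphertext. This may be a counter, an autonomous chaotic drive \cite{Lu}, or a
random nonce, as in the recent confidential error-correcting codes \cite{CEC}.
With long enough codes, both kinds work for any $p<1/2$ and any positive
overhead. Designs should therefore be compared by the key lifetime they allow at
given noise, overhead and synchronization length. To our knowledge the best
possible lifetime has not been determined before.

In this paper we give a system that improves on both kinds of design, even when
they are equipped with ideal codes, and we prove a matching upper bound. The
system uses the whole ciphertext for driving, but only through a coarse
quantization, whose errors are cheaper to correct than those of individual bits.
At the overhead of Ref.~\cite{Ye} and $p=1/30$, the logarithm of the lifetime is
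asymptotically about 1.55 times that of ideal protected feedback and 3.7 times
that of an ideal protected counter.

Two earlier ideas are essential. Agreement on random bits by quantization and a
short helper message is due to Ahlswede and Csisz\'ar \cite{AC}; see also
Refs.~\cite{BM,GR} and the fuzzy extractors of Ref.~\cite{DORS}. The number $A$
below is their common randomness capacity, and the constant $4p(1-p)$ is known
in that setting \cite{GR}. Our analysis of limited memory adapts the
balls-and-bins method of Alon, Gurel-Gurevich and Lubetzky \cite{AGL}. The new
results are the cryptosystem, the attack that applies to all avalanche-free
stream ciphers, and the resulting law, Eq.~(\ref{E}). All results are
analytical.

\section{Quantized Feedback Cryptosystem (QFC)}

We first specify the class of systems to be compared. Logarithms are to base 2
unless written $\ln$. The channel flips each bit independently with probability
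$p\in(0,1/2)$. Its capacity is $C=1-h(p)$, where $h$ is the binary entropy. A
tilde denotes a received word. Frame boundaries are taken as known, as in
Ref.~\cite{Ye}.

The plaintext consists of frames $M_t\in\{0,1\}^k$, $t=0,\dots,T-1$. We call $T$
the \emph{lifetime} of the key. Before reading $M_t$, the transmitter chooses a
keystream $Z_t$. It then sends the \emph{payload}
\begin{equation}
X_t=M_t\oplus Z_t
\end{equation}
and $r\leq\theta k$ \emph{driving bits}, where $\theta$ is the overhead. The
transmitter may use the key, the time $t$, fresh random bits, and a state of $m$
bits carried from frame to frame. Its rules are otherwise arbitrary.

For $t\geq w$ the receiver computes an estimate $\hat Z_t$ from the key and the
received frames $t-w,\dots,t-1$, by a rule that does not depend on $t$. It
outputs $\tilde X_t\oplus\hat Z_t$. The \emph{synchronization length} is $n=wk$.
A receiver with an internal state, such as a chaotic lattice, defines such a
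rule if it locks within $w$ frames whenever it is started from a fixed state. A
nonce in the header of a frame is counted among the driving bits of the
preceding frame.

Let $\beta_t$ be the expected fraction of positions where $\hat Z_t$ and $Z_t$
differ. The noise in frame $t$ is independent of these errors, so the plaintext
error rate is
\begin{equation}
p_t=p+(1-2p)\beta_t. \label{ber}
\end{equation}
A sequence of systems with $n\to\infty$ is \emph{avalanche-free} if $p_t\to p$
uniformly in $w\leq t<T$ and in the plaintext. This is the asymptotic form of
the criterion tested in Ref.~\cite{Ye}.

For security we use the real-or-random test \cite{BDJR}. An intruder chooses the
plaintext frames adaptively and sees the transmitted frames without noise. He
must decide whether his own frames or independent uniform frames are being
encrypted. His advantage is the difference between his acceptance probabilities
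in the two cases. The sequence is \emph{secure} if the largest advantage tends
to zero. We allow the key to be a random function and the intruder to have
unlimited computing power. Short keys are treated in Sec.~III(A).

For $\mu\in[0,\infty]$, let $E_w(\mu)$ be the supremum of the numbers $e$ for
which a secure avalanche-free sequence exists with
\[
T\geq2^{en},\qquad m\leq2^{\mu n+o(n)} .
\]
The case $\mu=0$ includes every transmitter of polynomial memory, and
$\mu=\infty$ means no restriction.

Write $s*p=s(1-p)+p(1-s)$, let $h^{-1}$ take values in $[0,1/2]$, and put
\begin{equation}
\phi(a)=1-h\big(h^{-1}(1-a)*p\big),\qquad g(a)=\theta C+\phi(a)
\end{equation}
for $0\leq a\leq1$. For $a>1$ put $\phi(a)=C$. We use Mrs.~Gerber's lemma
\cite{WZ}: $\phi$ is concave and nondecreasing, and every random
$X\in\{0,1\}^\nu$ satisfies
\begin{equation}
H(X)\geq\nu(1-a)\ \Longrightarrow\ H(\tilde X)\geq\nu\big(1-\phi(a)\big).
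\label{mgl}
\end{equation}
Since $1-h(\frac{1-x}2)\sim x^2/(2\ln2)$ as $x\to0$, we have $\phi(0)=0$ and
$\phi'(0)=(1-2p)^2$. Thus all slopes of $g$ lie between $0$ and $(1-2p)^2<1$.
The equation
\begin{equation}
A=\theta C+\phi(A) \label{A}
\end{equation}
therefore has a unique solution, and $g(a)>a$ for $a<A$. We call the noise
\emph{strong} if $\theta C<h(p)$, or equivalently $A<1$. This says that the
overhead is too small to correct all channel errors.

\begin{theorem}
Let $0<p<1/2$ and $0<\theta C<h(p)$, and put
\begin{equation}
E(\mu)=\max\Big\{\frac A2,\ \theta C+\phi\big(\min\{\mu,A\}\big)\Big\}.
\label{E}
\end{equation}
(i) For every $w\geq1$ we have $E_w(\mu)\geq E(\mu)$.

\noindent(ii) If $wA<1$, and in particular if $w=1$, then $E_w(\mu)=E(\mu)$.

\noindent(iii) For every $w$ we have $E_w(\mu)\leq E(\mu)/(1-A)$. This bound
also holds for sequences in which $w$ varies with $n$.

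\noindent If an avalanche-free sequence is used with a lifetime exponent above
the bound in (ii) or (iii), a known-plaintext attack has advantage tending to
one.
\end{theorem}

Part (i) is proved in Sec.~III, and parts (ii) and (iii) in Sec.~IV. The
construction starts from a quantizer of fixed size.

\begin{lemma}
Let $0<\varepsilon<a<1$. For all large $\ell$ there is a map
$q:\{0,1\}^\ell\to\{0,1\}^{\lfloor a\ell\rfloor}$ such that, for uniform $X$,
the word $q(X)$ is uniform and
$H(q(X)\mid\tilde X)\leq\ell\,(a-\phi(a)+\varepsilon)$.
\end{lemma}

\pf Choose $s<1/2$ with $1-h(s)=a-\varepsilon$. We recall the standard
construction of a linear covering code \cite{Cohen}. Let $S$ be the set of words
at distance more than $s\ell$ from a linear code. Adding a generator $v$
replaces $S$ by $S\cap(S\oplus v)$. Averaged over $v$, the density of this set
is the square of the density of $S$. For the zero code the density is
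$1-2^{-\ell(a-\varepsilon)+o(\ell)}$. After $\lfloor a\ell\rfloor$ suitable steps
it is less than $2^{-\ell}$, so $S$ is empty. Enlarge the code to dimension
$\lfloor a\ell\rfloor$ if necessary.

Fix a word of least weight in each coset. Write $X=\gamma\oplus e$, where
$\gamma$ is a codeword and $e$ is the chosen word, and let $q(X)$ be the index
of $\gamma$. Then $q(X)$ is uniform. The weight of $e$ is at most $s\ell$, so
$\tilde X\oplus\gamma$ has expected weight at most $(s*p)\ell$ and entropy at
most $\ell h(s*p)$. Hence
\[
H(\gamma\mid\tilde X)=H(\gamma)+H(\tilde X\mid\gamma)-\ell
\leq\ell\big(a+h(s*p)-1\big)=\ell\big(a-\phi(a-\varepsilon)\big).
\]
Finally, $\phi(a-\varepsilon)\geq\phi(a)-\varepsilon$. \epf

We also use two facts about polar codes \cite{polar}. They transmit over our
channel at any fixed rate below $C$. They compress an i.i.d.\ binary source at
any fixed rate above its conditional entropy, when the decoder has
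finite-alphabet side information. At block lengths $N$ that are powers of two,
both codes need $O(N\log N)$ operations and fail with probability
$O(2^{-N^{2/5}})$.

Now fix $w$, a number $a\in[0,A)$, and a small $\varepsilon$ with
$0<4\varepsilon<g(a)-a$. For $a>0$, take $\varepsilon<a$ and a quantizer from
Lemma 1 with $\ell\geq1/\varepsilon$, and let $k/\ell$ be a large power of two.
Applying $q$ to the $k/\ell$ pieces of $X_t$ gives a word $u_t$ of $d$ bits,
where
\begin{equation}
(a-\varepsilon)k\leq d\leq ak. \label{d}
\end{equation}
Compress $u_t$ one output bit of $q$ at a time, with $\tilde X_t$ and the
earlier output bits as side information. By the chain rule this gives a
\emph{helper word} of at most $(a-\phi(a)+2\varepsilon)k$ bits. For $a=0$ both
$u_t$ and the helper word are empty.

Cut the $\lfloor\theta k\rfloor$ driving bits into a bounded number of blocks
whose length is a power of two, leaving a small fraction unused. With polar
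codes they carry at least $(\theta C-\varepsilon)k$ message bits. For large $k$
this is enough for the helper word, for
\begin{equation}
c=\lfloor(g(a)-a-4\varepsilon)k\rfloor \label{c}
\end{equation}
further bits, and for $O(\log n)$ bits of bookkeeping. If $X_t$ is uniform, the
received frame $t$ yields $u_t$ and the whole message, except with probability
at most $2^{-k^{1/3}}$.

The key is a random function $F$ with $k$-bit values. The first $w$ frames serve
only to start the receiver, and use fresh uniform keystream. For $t\geq w$ the
encryption transformation is
\begin{equation}
W_t=(u_{t-w},\dots,u_{t-1}),\qquad X_t=M_t\oplus F(\mathcal N_t).
\end{equation}
The nonce $\mathcal N_t$ is formed in one of two ways.

\textit{Mode I (feedback only).} The driving bits carry only the helper word,
and
\begin{equation}
\mathcal N_t=W_t,\qquad T=\lfloor2^{n(a/2-\varepsilon)}\rfloor. \label{I}
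\end{equation}

\textit{Mode II (feedback with a counter).} Divide time into $2^{wc}$ epochs of
$P=w2^{wd}$ frames. Label the epochs by a Gray code of $wc$ bits, so that
consecutive labels differ in one bit. Cut each label into $w$ pieces of $c$
bits. Besides the helper word, frame $t$ carries the number $t\bmod w$ and the
piece with that number of its epoch's label. The frames $t-w,\dots,t-1$ then
contain one piece of each number, and these form a word $\Gamma_t$. By the Gray
property, $\Gamma_t$ runs through the labels in order. It keeps each value on a
single interval of at most $P+w\leq2P$ frames. Put
\begin{equation}
\begin{split}
J_t&=\min\big\{wn,\ \#\{s:\ w\leq s<t,\ \Gamma_s=\Gamma_t,\ W_s=W_t\}\big\},\\
\mathcal N_t&=(\Gamma_t,W_t,J_t),\qquad T=w2^{w(c+d)}.
\end{split}\label{II}
\end{equation}
The number $J_t$ is known once $X_{t-1}$ is known, and it is sent in the driving
bits of frame $t-1$. For $a=0$, Mode II is simply a protected counter.

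In both modes the receiver decodes the last $w$ frames, assembles an estimate
$\hat{\mathcal N}_t$, and uses $\hat Z_t=F(\hat{\mathcal N}_t)$.

\section{Cryptographic properties of QFC}

\noindent(A) Security

\medskip
Consider a \emph{reference experiment} in which every $Z_t$ is a fresh uniform
word, while nonces and driving bits are computed as above. Whatever the intruder
does, the payloads are then independent and uniform, and so are the $u_t$. Let
$\pi$ be the probability that two nonces coincide in this experiment.

\begin{proposition}
Every intruder has advantage at most $2\pi$ against QFC. In Mode I,
$\pi\leq2^{-\varepsilon n}$. In Mode II, $\pi\leq T2^n/n!$. In both cases
$\pi\to0$.
\end{proposition}

\pf A random function returns a fresh uniform value at each new argument. QFC
can therefore be coupled to the reference experiment so that the two agree until
a nonce repeats. In the reference experiment the driving bits are functions of
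the payloads and the time. The intruder's view thus has the same law for real
and for random plaintext. Applying the coupling to both cases gives the bound
$2\pi$.

In Mode I, let $s<t$ and reveal $u_{t-w},\dots,u_{t-1}$ in order. For $W_s=W_t$,
each of these must equal an earlier word. This has probability $2^{-wd}$, even
if the two windows overlap. By Eqs.~(\ref{d}) and (\ref{I}),
$\pi\leq T^22^{-wd}\leq2^{-\varepsilon n}$.

In Mode II, fix a value of $\Gamma$, a residue modulo $w$, and a word $v$ of
$wd$ bits. At most $2\cdot2^{wd}$ times $t$ have this value and residue. Their
windows are disjoint, so their words $W_t$ are independent. At least $n$ of them
equal $v$ with probability at most
\[
\binom{2\cdot2^{wd}}{n}2^{-wdn}\leq\frac{2^n}{n!}.
\]
There are $T$ choices of value, residue and word. If none of these events
occurs, every count in Eq.~(\ref{II}) stays below $wn$, and all nonces are
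distinct. Since $T=2^{O(n)}$, the bound tends to zero. \epf

In practice $F$ is a pseudorandom function with a short key. The whole system,
with the channel and the intruder, can be simulated from at most $2T$ queries to
$F$. Let $\alpha$ bound the advantage of distinguishing $F$ from a random
function with these resources. The bound of Proposition 1 then becomes
$2\pi+2\alpha$. The key length does not affect the number of transmitted bits.

\bigskip
\noindent(B) Computational cost and memory

\medskip
The quantizer is a table of fixed size. Encryption and decryption therefore take
$O(n\log n)$ operations and one evaluation of $F$ per frame. Mode I needs $O(n)$
bits of state. In Mode II the transmitter also keeps $2^{wd}$ counters of
$O(\log n)$ bits, which it clears whenever $\Gamma_t$ changes. Thus
$m\leq2^{an+o(n)}$ in Mode II, and $m=O(n)$ if $a=0$.

\bigskip
\noindent(C) Robustness against channel noise

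\begin{proposition}
For large $k$, every plaintext, and $w\leq t<T$, we have $\hat Z_t=Z_t$ except
with probability at most $w2^{-k^{1/3}}+\pi$. In particular,
$p\leq p_t\leq p+w2^{-k^{1/3}}+\pi$.
\end{proposition}

\pf In the reference experiment every payload is uniform. All $w$ frames are
then decoded correctly, so that $\hat{\mathcal N}_t=\mathcal N_t$, except with
probability $w2^{-k^{1/3}}$. The coupling above adds at most $\pi$. Now use
Eq.~(\ref{ber}). \epf

A pseudorandom $F$ adds at most $\alpha$ to this bound. When $\hat Z_t=Z_t$, the
errors in the plaintext are exactly those that the channel made in the payload.

Both modes are thus secure and avalanche-free. Letting $a\uparrow A$ and
$\varepsilon\downarrow0$ in Mode I gives $E_w(\mu)\geq A/2$. In Mode II,
Eqs.~(\ref{d}) and (\ref{c}) give $\log T\geq n(g(a)-5\varepsilon)-w$. Take
$a=\mu$ if $\mu<A$, and let $a\uparrow A$ otherwise. This gives
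$E_w(\mu)\geq g(\min\{\mu,A\})$ and proves Theorem 1(i).

\section{Optimality of QFC and comparisons with known systems}

We now show that a longer lifetime is impossible. The attack only counts
repetitions in the keystream. Its analysis rests on two facts. First, a noisy
receiver can reproduce only a limited number of keystream values, and this
number is smaller when the values are more predictable from the transmitter's
state. Second, a transmitter with limited memory cannot keep unpredictable
values from repeating.

\bigskip
\noindent(A) The number of recoverable keystreams

\medskip
Consider words with $\nu$ payload bits and $r'\leq\theta\nu$ driving bits. Let
$D$ map such words to $\{0,1\}^L$, where $L\leq\nu$. For $0<\eta\leq1/2$, let
$\mathcal B_u$ be the set of words $y$ for which $D(y)$ is within Hamming
distance $\eta L$ of $u$.

\begin{lemma}
There are sets $\mathcal U_0,\mathcal U_1,\dots\subseteq\{0,1\}^L$, determined
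by $D$ and $\eta$, with
\begin{equation}
|\mathcal U_i|\leq N_i:=2^{\nu(g(i/\nu)+\xi)},\qquad
\xi=(1+\theta)\eta+h(\eta)+2/\nu, \label{Ni}
\end{equation}
and with the following property. If a random word has payload entropy at least
$\nu-i-1$, and its received version $Y$ lies in $\mathcal B_u$ with probability
at least $1-\eta$, then $u\in\mathcal U_i$.
\end{lemma}

\pf Apply Eq.~(\ref{mgl}) to the payload. Given the received payload, the
received driving bits have entropy at least $r'h(p)=r'-r'C$. Hence
$H(Y)\geq\nu+r'-\nu g(i/\nu)-1$. On the other hand,
$H(Y)\leq1+\log|\mathcal B_u|+\eta(\nu+r')$. Therefore
\[
\log|\mathcal B_u|\geq\nu+r'-\nu g(i/\nu)-(1+\theta)\eta\nu-2 .
\]
Let $\mathcal U_i$ be the set of all $u$ that satisfy this inequality. Each word
$y$ lies in at most $2^{\nu h(\eta)}$ of the sets $\mathcal B_u$, so
$\sum_u|\mathcal B_u|\leq2^{\nu+r'+\nu h(\eta)}$. This gives Eq.~(\ref{Ni}).
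\epf

\noindent(B) Repetitions under limited memory

\medskip
The next lemma follows the method of Ref.~\cite{AGL}, Sec.~3. We need a version
for parts of a distribution, so we give the proof.

\begin{lemma}
Let $U_1,\dots,U_B$ be adapted to a filtration $(\mathcal F_b)$, and let $R$ be
the number of pairs $s<b$ with $U_s=U_b$. Let $\mathcal Q$ be a fixed family of
functions with values in $[0,1/K]$, all supported on one set of at most $N$
points, where $K,N\geq1$. Suppose that $Q_b\in\mathcal Q$ is
$\mathcal F_{b-1}$-measurable and that
$\Pr(U_b=u\mid\mathcal F_{b-1})\geq Q_b(u)$ for all $u$. For $x\geq1$ put
\[
\Delta=\min\big\{\ln N+x,\ (\ln|\mathcal Q|+x)/K\big\}.
\]
If $\tau>0$ and $\tau^2\geq16BN\Delta$, then for every integer $R_0\geq1$,
\begin{equation}
\Pr\Big(\sum_b\|Q_b\|_1\geq\tau\ \text{and}\ R<R_0\Big)
\leq e^{-x}+\frac{16NR_0}{\tau^2}. \label{coll}
\end{equation}
\end{lemma}

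\pf Let $f$ be a fixed function with values in $[0,1]$. Since
$e^{-z}\leq1-z/2$ on $[0,1]$, the process
$\exp\sum_{s\leq b}[\frac12\langle f,Q_s\rangle-f(U_s)]$ is a supermartingale.
By the maximal inequality, except with probability $e^{-y}$,
\[
\sum_{s<b}f(U_s)\geq\frac12\sum_{s<b}\langle f,Q_s\rangle-y
\qquad\text{for all }b.
\]
If the first term in $\Delta$ is the smaller, apply this to the indicator of each
point $u$ of the support, with $y=\ln N+x$, and sum with weights $Q_b(u)$. These
weights total at most one. Otherwise apply it to $f=KQ$ for each
$Q\in\mathcal Q$, with $y=\ln|\mathcal Q|+x$. In either case, except with
probability $e^{-x}$,
\begin{equation}
\sum_{s<b}Q_b(U_s)\geq\frac12\sum_{s<b}\langle Q_b,Q_s\rangle-\Delta
\qquad\text{for all }b. \label{conc}
\end{equation}

Let $\zeta_b$ be the number of $s<b$ with $U_s=U_b$, and put
$\Lambda=\sum_b\mathbb E(\zeta_b\mid\mathcal F_{b-1})$. Suppose that
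Eq.~(\ref{conc}) holds and that $\sum_b\|Q_b\|_1\geq\tau$. Using the
Cauchy--Schwarz inequality and $\|Q_b\|_2^2\leq1/K\leq\Delta$, we get
\[
\Lambda\geq\frac14\Big\|\sum_bQ_b\Big\|_2^2-\frac14\sum_b\|Q_b\|_2^2-B\Delta
\geq\frac{\tau^2}{4N}-2B\Delta\geq\frac{\tau^2}{8N}.
\]

Let $G_b\in\mathcal F_{b-1}$ be the event $\sum_{s<b}\zeta_s<R_0$. The $\zeta_b$
earlier copies of $U_b$ already form at least $\zeta_b-1$ pairs, so
$\zeta_b\leq R_0$ on $G_b$. Hence $\sum_b\zeta_b\mathbf 1_{G_b}\leq2R_0$. If
$R<R_0$, then every $G_b$ occurs. It follows that
$\mathbb E(\Lambda\mathbf 1_{R<R_0})\leq
\mathbb E\sum_b\zeta_b\mathbf 1_{G_b}\leq2R_0$. Markov's inequality now gives
Eq.~(\ref{coll}). \epf

\noindent(C) The attack

\medskip
We prove Theorem 1(ii) and (iii). Take an avalanche-free sequence with
$m\leq2^{\mu n+o(n)}$. By Eq.~(\ref{ber}) there is a positive sequence
$\eta\to0$ with $\beta_t\leq\eta^3$ for all $t\geq w$. Fix $\varepsilon>0$ with
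$A':=A+3\varepsilon<1$. In case (ii), require also that $wA'<1$. Put
\[
j=\Big\lfloor\frac{(w-1)A'}{1-A'}\Big\rfloor+1,\qquad L=jk,\qquad
\nu=(w+j-1)k .
\]
Then
\begin{equation}
A'\nu<L\leq\nu,\qquad n\leq\nu\leq\frac n{1-A'},\qquad
\nu=n\ \text{ in case (ii)}. \label{nu}
\end{equation}
Put also
\[
B=\big\lceil2^{\nu(E(\mu)+2\varepsilon)}\big\rceil,\qquad
R_0=\big\lceil B^22^{-\nu(A+2\varepsilon)}\big\rceil .
\]
Since $E(\mu)\geq A/2$, we have $R_0\leq2B^22^{-\nu(A+2\varepsilon)}$.

The intruder uses independent uniform plaintext frames and observes $B$
consecutive blocks of $w+j$ frames. From block $b$ he forms the $L$-bit word
$U_b$ consisting of $X_t\oplus M_t$ for its last $j$ frames. He counts the number
$R$ of equal pairs among $U_1,\dots,U_B$, and answers ``real'' if $R\geq R_0$.

If other, independent frames were encrypted, then the $U_b$ are independent and
uniform. In that case Eq.~(\ref{nu}) gives
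\[
\Pr(R\geq R_0)\leq B^22^{-L}/R_0\leq2^{-\varepsilon\nu}.
\]
We must show that $R\geq R_0$ with probability $1-o(1)$ in the real case, where
$U_b$ is the true keystream.

\textit{Step 1: most keystream values lie in the sets of Lemma 2.} Let $Y_b$ be
the received version of the first $w+j-1$ frames of block $b$. The receiver's
estimate of $U_b$ is $D(Y_b)$, for a map $D$ that depends on the key but not on
$b$. Take the sets $\mathcal B_u$ and $\mathcal U_i$ for this $D$. Markov's
inequality gives $\Pr(Y_b\notin\mathcal B_{U_b})\leq\eta^2$. Let $\kappa$ be the
key and $\sigma_b$ the transmitter's state at the start of the block. By
Markov's inequality again, with probability at least $1-\eta$,
\begin{equation}
\Pr(Y_b\notin\mathcal B_{U_b}\mid\kappa,\sigma_b,U_b)\leq\eta. \label{rel}
\end{equation}

Let $P_b(u)=\Pr(U_b=u\mid\kappa,\sigma_b)$. This is also the law of $U_b$ given
the key and the whole past of the transmitter. Say that $u$ has \emph{class} $i$
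if $2^{-i-1}<P_b(u)\leq2^{-i}$. Given $\kappa$ and $\sigma_b$, the $\nu$ payload
bits are uniform, because each $M_t$ is uniform and independent of $Z_t$ and the
past. If we condition also on $U_b=u$, with $u$ of class $i$, no payload has
probability above $2^{-\nu+i+1}$. The payload entropy is thus at least
$\nu-i-1$. The channel noise is unaffected by this conditioning. By Lemma 2,
Eq.~(\ref{rel}) therefore implies $U_b\in\mathcal U_i$, where $i$ is the class
of $U_b$.

Let $Q_{b,i}(u)=P_b(u)$ if $u$ has class $i$ and lies in $\mathcal U_i$, and let
$Q_{b,i}(u)=0$ otherwise. We have shown that
\[
\sum_i\|Q_{b,i}\|_1\leq1,\qquad\mathbb E\sum_i\|Q_{b,i}\|_1\geq1-\eta .
\]

\textit{Step 2: some class $i\leq\nu(A+\varepsilon)$ has large mass.} The slope
bound on $g$ gives $g(a)-a\leq-4p(1-p)(a-A)$ for $a\geq A$. Since $\xi\to0$,
\[
\sum_{i>\nu(A+\varepsilon)}\|Q_{b,i}\|_1
\leq\sum_{i>\nu(A+\varepsilon)}N_i2^{-i}
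\leq2^{\nu\xi}\sum_{i>\nu(A+\varepsilon)}2^{-4p(1-p)(i-\nu A)}=o(1).
\]
The other classes, summed over all blocks, have mass at most $B$ and expected
mass $(1-o(1))B$. With probability $1-o(1)$ their mass is therefore at least
$B/2$. For large $\nu$ there are at most $\nu$ of these classes, so one of them
satisfies
\begin{equation}
\sum_b\|Q_{b,i}\|_1\geq\tau:=\frac B{2\nu}. \label{mass}
\end{equation}

\textit{Step 3: large mass forces repetitions.} Fix the key and a class $i$ with
$a:=i/\nu\leq A+\varepsilon$. The function $Q_{b,i}$ is determined by $b$ and
$\sigma_b$, so it belongs to a fixed family of at most $B2^m$ functions. We
apply Lemma 3 with $N=N_i$, $K=2^i$ and $x=\nu$. Then
$\Delta\leq2^{o(\nu)}\min\{1,2^{\nu(\mu-a)}\}$. As the slopes of $g$ lie in
$[0,1]$,
\[
\frac{\log(N_i\Delta)}\nu\leq g(a)-\max\{a-\mu,0\}+o(1)
\leq g(\min\{a,\mu\})+o(1)\leq E(\mu)+\varepsilon+o(1).
\]
The condition $\tau^2\geq16BN_i\Delta$ reads $B\geq64\nu^2N_i\Delta$. It
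therefore holds for large $\nu$, uniformly in the key and in $i$. Moreover,
$N_i\leq2^{\nu(A+\varepsilon+\xi)}$. By Eq.~(\ref{coll}), the probability that
Eq.~(\ref{mass}) holds for this $i$ while $R<R_0$ is at most
\[
e^{-\nu}+128\,\nu^2\,2^{-\nu(\varepsilon-\xi)} .
\]
Sum over the classes, average over the key, and use Step 2. This gives
$\Pr(R<R_0)\to0$.

The advantage of the attack thus tends to one. It uses $(w+j)B\leq2\nu B$
frames, and its main cost is sorting $B$ words. A secure sequence must have
$\log T\leq\nu(E(\mu)+2\varepsilon+o(1))$. Using Eq.~(\ref{nu}) and letting
$\varepsilon\to0$ completes the proof of Theorem 1. \epf

Once $\beta_t\to0$ is given, the proof uses only two properties of the operation
$\oplus$. A uniform plaintext gives a uniform payload, and plaintext and payload
together determine the keystream. The bounds therefore also hold for the
addition modulo $2^{32}$ used in STCC.

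\bigskip
\noindent(D) Comparisons

\medskip
We give the known designs an ideal keystream generator and capacity-achieving
codes. A protected counter conveys $\theta Cn$ bits per synchronization length,
so its lifetime exponent is $\theta C$. A random nonce of the same size has half
this exponent, by the birthday bound. Protected feedback, the principle of STCC,
corrects a fixed fraction $\lambda$ of the payload bits. The errors in those
bits have entropy $\lambda h(p)$ per payload bit, so $\lambda h(p)\leq\theta C$.
By the birthday bound its exponent is at most $\theta C/(2h(p))$.

Table I evaluates these expressions and Eq.~(\ref{E}) at the overhead of
Ref.~\cite{Ye}. The entries can be checked by writing $A=1-h(s)$, where $s$
solves $h(s*p)-h(s)=\theta C$.

\begin{table}[h]
\caption{Limiting values of $(\log T)/n$ for $\theta=20/512$, to two significant
figures.}
\begin{ruledtabular}
\begin{tabular}{ccccc}
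$p$ & counter & protected feedback & QFC, $\mu=0$ & QFC, $\mu\geq A$\\ \hline
$1/100$ & 0.036 & 0.22 & 0.35 & 0.70\\
$1/30$ & 0.031 & 0.073 & 0.11 & 0.23\\
$1/10$ & 0.021 & 0.022 & 0.029 & 0.057
\end{tabular}
\end{ruledtabular}
\end{table}

Three general consequences follow.

(i) QFC always improves on protected feedback. The function $\phi$ is concave on
$[0,1]$, with $\phi(0)=0$, $\phi(1)=C$ and $\phi'(0)=(1-2p)^2>C$. Hence
$\phi(A)>CA$, and Eq.~(\ref{A}) gives $A>\theta C/h(p)$.

(ii) The ratio $\theta/E_w(\mu)$ is the number of driving bits, within one
synchronization length, that each doubling of the lifetime costs. By
Eq.~(\ref{A}), $A\sim\theta C/(4p(1-p))$ as $\theta\to0$. Theorem 1(i) and (iii)
then give, uniformly in $w$,
\begin{equation}
\lim_{\theta\to0}\frac\theta{E_w(0)}=\frac{\min\{1,\,8p(1-p)\}}{1-h(p)},\qquad
\lim_{\theta\to0}\frac\theta{E_w(\infty)}=\frac{4p(1-p)}{1-h(p)}. \label{price}
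\end{equation}
The better of the two known designs costs $\min\{1,2h(p)\}/(1-h(p))$. For small
$p$, QFC with polynomial memory thus gains the factor $h(p)/(4p(1-p))$. This
factor is unbounded as $p\to0$.

(iii) With polynomial memory there is a sharp noise threshold
\[
p_c=\frac{2-\sqrt2}4\approx0.146,
\]
which is the solution of $8p(1-p)=1$ below $1/2$. For $p<p_c$ and small
$\theta$, Mode I is strictly better than both known designs. For $p\geq p_c$ we
have $A\leq\theta C/(4p(1-p))\leq2\theta C$, and so $E(0)=\theta C$. In this
range, for $wA<1$, no use of the ciphertext for driving can improve the exponent
of a protected counter.

\section{Conclusions}

We have constructed a self-synchronizing cryptosystem that is driven by a
quantization of its own ciphertext. For any channel error rate below $1/2$ and
arbitrarily small overhead, it is asymptotically free of error avalanche, and
its chosen-plaintext security reduces to that of a pseudorandom function. Its
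lifetime exponent, Eq.~(\ref{E}), is the largest possible whenever $wA<1$, for
every amount of transmitter memory and for chaotic and conventional keystream
generators alike. The small-overhead law, Eq.~(\ref{price}), holds for every
number of frames.

The results concern stream ciphers with known frame boundaries, in the limit of
long synchronization length. We make no claim about measured speed, about frames
as short as those of STCC, or about message authentication. For $wA\geq1$ our
two bounds differ by a factor of at most $1/(1-A)$, and we do not know whether
this factor can be removed.

\end{document}
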